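\documentclass[pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Universal fractal tunneling dynamics of a spin-polarized Fermi gas in a double-well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the tunneling dynamics of a one-dimensional spin-polarized Fermi gas in a smooth symmetric double well in the limit of many atoms. The number of transferred atoms converges, with an explicit error bound, to a Weierstrass function of time. The shape of this function depends only on the ratio $q$ of neighboring Rabi frequencies and on $T/T_*$, where $k_BT_*=\hbar/\tau$ and $\tau$ is the barrier traversal time. The signal is differentiable below $T_*$ and is a fractal of dimension $2-T_*/T$ above $T_*$. The mean imbalance relaxes logarithmically, but the oscillations are never washed out. Revivals on times subexponential in the atom number, in units of the Rabi period at the Fermi level, exist if and only if $q$ is a Pisot number. We also obtain the limit in the presence of a static self-trapped Bose-Einstein condensate, which stops the relaxation and leaves the fractal dimension unchanged.
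\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in a double well offer a direct view of many-particle tunneling. A Bose-Einstein condensate (BEC) occupies essentially one doublet of levels, and it displays Josephson oscillations and self-trapping \cite{smerzi,albiez}. Spin-polarized fermions must instead fill many doublets, each with its own Rabi frequency. Hard-core bosons have the same density dynamics \cite{girardeau}, and the approach to this regime has been followed numerically for up to about ten atoms \cite{zollner,saha}.

Salasnich, Mazzarella, Salerno, and Toigo \cite{smst} wrote the imbalance of the one-dimensional (1D) Fermi gas as an exact sum over doublets. Evaluating it for up to twelve atoms, they found strongly aperiodic oscillations, which are deformed by temperature and shifted in frequency by a BEC. They related the recurrences to the commensurability of the Rabi periods. Macr\`i and Trombettoni \cite{macri} added the transverse modes and semiclassical estimates of the splittings, and concluded that in 1D dephasing practically washes out the oscillations of a large gas. As far as we know, the law followed by the aperiodic signal has not been determined.

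In this work we derive this law for a large number $N$ of atoms in a general smooth double well. We use classical tools: WKB theory \cite{landau,olver}, lacunary series \cite{hardy,zygmund,kmy,berrylewis}, and the theory of Pisot numbers \cite{pisot,erdos,salem}. Related phenomena are known in other settings. Quantum fractals arise from discontinuous or specially built wave functions \cite{berry,wojcik}, whereas here the initial state is an ordinary thermal one. Bernoulli convolutions, whose Fourier decay is governed by Pisot numbers, appear in spin models of decoherence \cite{zelenov}. Logarithmic time dependence due to broadly distributed tunneling rates is familiar in glasses \cite{ahv}.

The first part of the paper concerns free fermions. We prove convergence to a two-parameter universal function, Eqs.~(\ref{W}) and (\ref{main}), and find a sharp temperature at which it becomes fractal, Eq.~(\ref{dim}). We then follow the finite system up to times exponentially long in $N$. We obtain the size of the oscillations in every time window, Eq.~(\ref{oscN}), and the relaxation curve, Eq.~(\ref{relax}). We also obtain a necessary and sufficient condition for revivals, Eq.~(\ref{criterion}), which differs from commensurability.

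The second part concerns fermions coupled to a self-trapped BEC. We find the limiting dynamics as an explicit function of the boson-fermion coupling, Eq.~(\ref{Wd}).

\section{The system}

We consider $N$ noninteracting fermions of mass $m$ in a trap $U(x/L)$. With lengths in units of $L$, times in units of $L\sqrt m$, and a fixed unit of energy, each orbital obeys
\begin{equation}
ih\,\partial_t\psi=\hat H\psi,\qquad
\hat H=-\frac{h^2}{2}\frac{\partial^2}{\partial x^2}+U(x),
\end{equation}
where $h=\hbar/(L\sqrt m)$. We assume that $U$ is smooth and even, that $U'<0$ on $(0,a)$ and $U'>0$ on $(a,\infty)$, and that $U$ grows at least quadratically. The potential of Ref.~\cite{smst} has this shape.

Let $\phi_{\alpha,S}$ and $\phi_{\alpha,A}$, $\alpha=1,2,\dots$, be the real even and odd eigenfunctions, positive at large $x$, with energies $\epsilon_{\alpha,S}<\epsilon_{\alpha,A}$. We set $\xi_{\alpha,R/L}=(\phi_{\alpha,S}\pm\phi_{\alpha,A})/\sqrt2$ and
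\begin{equation}
\bar\epsilon_\alpha=\frac{\epsilon_{\alpha,S}+\epsilon_{\alpha,A}}2,\qquad
\Omega_\alpha=\frac{\epsilon_{\alpha,A}-\epsilon_{\alpha,S}}{2h}.
\end{equation}
As in Ref.~\cite{smst}, the left orbitals are initially empty and the right ones have occupations
\begin{equation}
f_\alpha=\frac1{e^{b(\bar\epsilon_\alpha-\mu)/h}+1},\qquad b=\frac h{k_BT},
\end{equation}
with $\sum_\alpha f_\alpha=N$. Up to a phase, $\xi_{\alpha,R}$ evolves into $\cos(\Omega_\alpha t)\xi_{\alpha,R}+i\sin(\Omega_\alpha t)\xi_{\alpha,L}$. The density and the mean number of transferred atoms are therefore \cite{smst}
\begin{align}
n_F(x,t)&=\sum_\alpha f_\alpha\big[\xi_{\alpha,R}^2\cos^2\Omega_\alpha t+\xi_{\alpha,L}^2\sin^2\Omega_\alpha t\big],\label{nF}\\
N_L(t)&=\sum_\alpha f_\alpha\sin^2\Omega_\alpha t,\label{NL}
\end{align}
and the imbalance is $Z_F=2N_L/N-1$.

For $U(a)<E<U(0)$, let $0<x_1<x_2$ be the turning points and $p=\sqrt{2|E-U|}$. The actions in the well and under the barrier are
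\begin{equation}
\Phi(E)=\int_{x_1}^{x_2}p\,dx,\qquad I(E)=\int_{-x_1}^{x_1}p\,dx .
\end{equation}
They are smooth in $E$. They give the classical frequency $\omega(E)=\pi/\Phi'(E)$ and the traversal time $\tau(E)=-I'(E)>0$ \cite{buttiker}.

We fix a Fermi energy $E_F$ between $U(a)$ and $U(0)$ and let $N\to\infty$ with
\begin{equation}
h=\frac{\Phi(E_F)}{\pi N},\qquad b\in(0,\infty]\ \text{fixed}.\label{limit}
\end{equation}
Thus the trap length is proportional to $N$, and $k_BT$ is a fixed multiple of the level spacing. We choose energies
\[
U(a)<E_1<E_-<E_F<E_+<E_2<U(0),
\]
and call a doublet low, central, or high if $\bar\epsilon_\alpha$ lies below, inside, or above $[E_1,E_2]$. Positive constants $c,C$ may change from line to line but do not depend on $N$ or on time. We write $X\asymp Y$ for $cY\le X\le CY$, and we always take $N$ large enough.

The central doublets obey the semiclassical formulas \cite{landau}
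\begin{align}
\Phi(\bar\epsilon_\alpha)&=\pi h(\alpha-\tfrac12)+O(h^2),\label{BS}\\
\Omega_\alpha&=\frac{\omega(\bar\epsilon_\alpha)}{2\pi}\,e^{-I(\bar\epsilon_\alpha)/h}\,[1+O(h)],\label{LL}\\
\xi_{\alpha,L}(-x)^2&=\frac{\omega}{\pi p}\Big[1+\sin\frac{2\sigma}{h}+O(h)\Big].\label{wave}
\end{align}
In the last line $x\in(x_1,x_2)$ stays away from the turning points, $\sigma=\int_{x_1}^xp\,dx'$, and $E=\bar\epsilon_\alpha$. Moreover, for fixed $E<U(0)$ and $\delta>0$, all doublets with $\bar\epsilon_\alpha\le E$ satisfy
\begin{equation}
\Omega_\alpha\le e^{-[I(E)-\delta]/h},\quad
\eta_\alpha\equiv\int_{-\infty}^0\xi_{\alpha,R}^2\,dx\le e^{-c/h}.\label{low}
\end{equation}
These estimates are standard. Since we need them uniformly in $\alpha$, we give a short derivation.

We start from the turning-point theorem (Ref.~\cite{olver}, Chap.~11). On a compact interval with one simple turning point $x_*$, define $\zeta$ by $\frac23|\zeta|^{3/2}=w\equiv|\int_{x_*}^xp\,dx'|$, with $\zeta>0$ on the allowed side. There are then solutions $u_-$ and $u_+$ proportional to $|\zeta'|^{-1/2}\mathrm{Ai}(-h^{-2/3}\zeta)$ and to the same expression with $\mathrm{Bi}$. The errors, including those of the derivatives, are $O(h)$ relative to the Airy envelopes, locally uniformly in $E$. Away from $x_*$ this gives
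\begin{align}
u_\mp&=p^{-1/2}e^{\mp w/h}[1+O(h)],&&U>E,\nonumber\\
u_-&=2p^{-1/2}\big[\cos(\tfrac wh-\tfrac\pi4)+O(h)\big],&&U<E,\label{airy}
\end{align}
and $u_+=O(1)$ for $U<E$. As a distribution, $h^{-1/3}\mathrm{Ai}^2(-h^{-2/3}\zeta)=\zeta_+^{-1/2}/2\pi+O(h^2)$. Hence $\int\chi u_-^2dx=2\int_{U<E}\chi\,dx/p+O(h)$ for a smooth cutoff $\chi$.

Let $u(x,E)$ be the solution which decays and is positive at $+\infty$, with $\int_0^\infty u^2dx=1$. For a constant $\kappa>0$ we put
\[
y=\frac{hu'(0)}{\kappa u(0)},\qquad Y=\kappa^{1/2}u(0)+\kappa^{-1/2}hu'(0).
\]
Green's identity gives $dy/dE=2/[h\kappa u(0)^2]$. Thus $y$ increases from $0$ to $\infty$ as $E$ crosses $[\epsilon_{\alpha,S},\epsilon_{\alpha,A}]$, and
\begin{equation}
dE=\frac h2\,\frac{Y^2\,dy}{(1+y)^2}.\label{dE}
\end{equation}
In particular, $\Omega_\alpha=Y^2/4$ at some energy inside the doublet.

Fix $E'$ between $U(a)$ and $U(0)$, put $\kappa=p(0,E')$, and take $E\le E'$ inside a doublet. Let $\tilde u$ be the solution at energy $E'$ with the same data as $u$ at $x=0$. We expand it as $C_-u_-+C_+u_+$, with $x_*=x_1(E')$. Since $u(0)u'(0)\ge0$, Eq.~(\ref{airy}) gives
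\begin{equation}
C_-=\frac Y2e^{I/2h}[1+O(h)],\qquad |C_+|\le C|Y|e^{-I/2h},\label{coef}
\end{equation}
with $I=I(E')$. On $[0,x_1(E')]$ we have $U-E\ge U-E'\ge0$, so that $|u|\ge|\tilde u|$ by comparison. Integrating $\tilde u^2$ over a fixed interval close to $x_1(E')$ yields $Y^2\le e^{-[I(E')-\delta]/h}$. By Eq.~(\ref{dE}), a doublet which starts a fixed distance below $E'$ also ends below $E'$. The first bound in (\ref{low}) follows, and $u(0)$ is exponentially small throughout these doublets.

For a central doublet we use Eq.~(\ref{coef}) for $u$ itself, with $\kappa=p(0,\bar\epsilon_\alpha)$. Beyond $x_2$ convexity gives $uu'<0$. Hence $u$ is a multiple of the solution $u_-$ attached to $x_2$, up to an exponentially small admixture. Matching the two cosines inside the well, and counting the $\alpha-1$ zeros of $u(x,\epsilon_{\alpha,A})$, gives Eq.~(\ref{BS}). Normalization gives $C_-^2=(\omega/2\pi)[1+O(h)]$, and then $\Omega_\alpha=Y^2/4$ gives Eq.~(\ref{LL}).

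To bound $\eta_\alpha$ we need a gap between the odd levels. Let $v$ be either the solution on $[0,a]$ with $v(0)=0$ or the decaying solution on $[a,\infty)$, scaled so that $v(a)^2+h^2v'(a)^2=1$. The quantity $h^2v'^2/2+(E-U)v^2$ has derivative $-U'v^2$, so it is largest at $a$. Therefore $|v'|$ and $|v|$ are at most $C/h$ in the well. Outside the well $|v|$ decreases, exponentially at large $x$, so $\int v^2dx\le C/h^2$. By Green's identity each of the two angles $\arctan[hv'(a)/v(a)]$ turns with $E$ at the rate $(2/h)\int v^2dx\le C/h^3$. Their difference changes by $\pi$ between odd levels, which are thus at least $ch^3$ apart.

Now take a smooth cutoff $\chi$ with $\chi(0)=1$. For $E$ in the doublet, $u-u(0)\chi$ vanishes at the origin and solves the eigenvalue equation up to an exponentially small error. By the gap and by continuity in $E$, it is exponentially close to $u(\cdot,\epsilon_{\alpha,A})$. Since $4\eta_\alpha=\|u(\cdot,\epsilon_{\alpha,S})-u(\cdot,\epsilon_{\alpha,A})\|^2$, this proves the second bound in (\ref{low}). It also shows that $C_-$ has one sign across the doublet, which gives Eq.~(\ref{wave}).

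Finally, comparison with a harmonic oscillator gives $\bar\epsilon_\alpha\ge ch\alpha-C$. For $\mu=E_F+O(h)$ it follows that
\begin{equation}
\sum_{\rm high}f_\alpha\le Ch^{-1}e^{-b(E_2-E_F)/h}.\label{high}
\end{equation}
By Eqs.~(\ref{low}) and (\ref{high}), $N_L$ equals the mean number of atoms at $x<0$ up to an exponentially small error, at all times.

\section{Tunneling dynamics of many free fermions}

According to Eqs.~(\ref{BS}) and (\ref{LL}), neighboring central doublets satisfy
\begin{equation}
\frac{\Omega_{\alpha+1}}{\Omega_\alpha}=q(\bar\epsilon_\alpha)+O(h),\qquad q(E)=e^{\omega(E)\tau(E)}.\label{ratio}
\end{equation}
All these ratios exceed a constant $q_0>1$. The energy levels become dense as $N\to\infty$, but the Rabi frequencies do not, and so the sum (\ref{NL}) cannot be replaced by an integral. From now on $\omega$, $\tau$, and $q$ without argument refer to $E_F$, and we define
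\begin{equation}
k_BT_*=\frac h\tau,\qquad \theta=\frac{T_*}{T}=\frac b\tau,\qquad s=\Omega_Nt .
\end{equation}
In ordinary units $k_BT_*=\hbar/\tau$.

We write $\alpha=N+k$ and $K=h^{-1/3}$. For $|k|\le K$, Taylor expansion of Eqs.~(\ref{BS}) and (\ref{LL}) gives
\begin{align}
\bar\epsilon_{N+k}&=E_F+h\omega(k-\tfrac12)+O\big(h^2(1+k^2)\big),\label{ek}\\
\Omega_{N+k}&=\Omega_N\,q^k\big[1+O\big(h(1+k^2)\big)\big].\label{ok}
\end{align}
Put $\mu=E_F+h\omega z$ with $|z|\le1$. For $|k|>K$ the occupations differ from those at $T=0$ by $O(e^{-cK})$ in total. The derivative of the Fermi function decays exponentially, so Eq.~(\ref{ek}) turns the number constraint into
\[
\sum_{k\in\mathbb Z}\Big[\frac1{1+q^{\theta(k-1/2-z)}}-\mathbf 1_{k\le0}\Big]=O(h).
\]
The left side has a positive derivative in $z$, and it vanishes at $z=0$ by the symmetry $k\to1-k$. Hence $z=O(h)$ and
\begin{equation}
\sum_{k>-N}|f_{N+k}-F_k|=O(h),\quad F_k=\frac1{1+q^{\theta(k-1/2)}}.\label{Fk}
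\end{equation}
At $T=0$ one has exactly $f_{N+k}=F_k=\mathbf 1_{k\le0}$.

We can now compare $N_L$ with the function
\begin{equation}
W(s)=\sum_{k=-\infty}^{\infty}\frac{\sin^2(q^ks)}{1+q^{\theta(k-1/2)}} .\label{W}
\end{equation}
Let $0\le s\le N$, and choose $0<\gamma\le1$ with $\gamma<\theta$. In both sums the terms with $k>K$ contribute $O(e^{-cK})$, because of their weights. Those with $k<-K$ contribute $O(N^2e^{-cK})$, by $\sin^2x\le x^2$ and Eqs.~(\ref{low}) and (\ref{ratio}). In the remaining terms, replacing $f_{N+k}$ by $F_k$ costs $O(h)$. Since $|\sin^2x-\sin^2x'|\le|x-x'|^\gamma$, replacing $\Omega_{N+k}t$ by $q^ks$ costs at most
\[
C(hs)^\gamma\sum_kF_k\,q^{\gamma k}(1+k^2)^\gamma\le C'(hs)^\gamma .
\]
We have obtained our main result,
\begin{equation}
\big|N_L(s/\Omega_N)-W(s)\big|\le C\Big(\frac{1+s}{N}\Big)^{\gamma},\quad 0\le s\le N.\label{main}
\end{equation}
The limit is a Weierstrass-Mandelbrot function \cite{berrylewis} with Fermi weights. Apart from the unit of time, the trap enters only through $q$ and $T_*$.

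The same argument gives the spatio-temporal pattern in the left well. For fixed $x\in(x_1,x_2)$ and bounded $s$, Eqs.~(\ref{nF}), (\ref{wave}), and (\ref{ek}) lead to
\begin{multline}
n_F(-x,t)=\frac{\omega}{\pi p}\sum_kF_k\sin^2(q^ks)\\
\times\Big\{1+\sin\Big[\frac{2\sigma}h+(2k-1)\,\omega\,\partial_E\sigma\Big]\Big\}+o(1),
\end{multline}
with $p$ and $\sigma$ evaluated at $E_F$. Here the terms with $|k|>K$ and the tails of $\xi_{\alpha,R}$ are negligible pointwise, because $\sup\xi^2\le2\|\xi\|\|\xi'\|$ on a half line and $\|\xi'\|^2\le2[\bar\epsilon_\alpha-U(a)]/h^2$.

To study the regularity of the signal we need an inequality for sums
\[
G(t)=\sum_ja_j(1-\cos\lambda_jt),
\]
where $a_j\ge0$ and $\lambda_{j+1}\ge q_0\lambda_j>0$. Suppose that, for some $\Lambda>0$,
\begin{equation}
n\equiv\sum_{\lambda_j\ge\Lambda}a_j<\infty,\qquad \sum_{\lambda_j<\Lambda}a_j\lambda_j\le B\Lambda n .\label{hyp}
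\end{equation}
We claim that on every interval of length $\ell/\Lambda$
\begin{equation}
cn\le\operatorname{osc}G\le Cn,\label{osc}
\end{equation}
where $\operatorname{osc}$ is the maximum minus the minimum, and $\ell,c,C$ depend only on $q_0$ and $B$. The upper bound holds with $C=2+\ell B$. For the lower bound we adapt Sidon's method of Riesz products \cite{zygmund}.

The average of $G$ over $[t-1/\Lambda,t+1/\Lambda]$, minus $G(t)$, is
\[
\tilde G(t)=\sum_j\tilde a_j\cos\lambda_jt,\quad \tilde a_j=a_j\Big[1-\frac{\sin(\lambda_j/\Lambda)}{\lambda_j/\Lambda}\Big].
\]
We have $\tilde a_j\ge0$, $\sum_j\tilde a_j\le(2+B)n$, and $\tilde a_j\ge a_j/7$ for $\lambda_j\ge\Lambda$. If $\ell\ge4$, then $|\tilde G|\le\operatorname{osc}G$ on the middle half of the interval.

Put $\delta_0=1-1/q_0$, and choose an integer $r$ such that $Q=q_0^r\ge5$ and $1/(Q-1)\le\delta_0/2$. There is a finite set $\mathcal J$ of indices, congruent modulo $r$ and with $\lambda_j\ge\Lambda$, such that $\sum_{\mathcal J}a_j\ge n/2r$. The nonnegative product
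\[
\Pi(t)=\prod_{j\in\mathcal J}(1+\cos\lambda_jt)
\]
contains the frequencies $\sum_{\mathcal J}e_j\lambda_j$, $e_j\in\{0,\pm1\}$, with coefficients at most one. Any two of them differ by at least $\Lambda[1-2/(Q-1)]\ge\Lambda/2$. A nonzero frequency with leading index $j$ lies within $\delta_0\lambda_j/2$ of $\pm\lambda_j$. It is therefore at least $\delta_0\Lambda/2$ away from every $\lambda_i$ with $i\notin\mathcal J$.

Let $\chi$ be the triangular probability density on the middle half of the interval. Its Fourier transform at $\lambda$ is bounded by $C(\Lambda/\ell\lambda)^2$. Summing over the separated frequencies, we find $\int\chi\Pi\,dt=1+O(\ell^{-2})$ and, uniformly in $i$,
\[
\int\chi\,(\Pi-1)\cos\lambda_it\,dt=\tfrac12\mathbf 1_{i\in\mathcal J}+O(\ell^{-2}).
\]
For large $\ell$ we thus have $\int\chi|\Pi-1|\,dt\le3$, and
\[
3\operatorname{osc}G\ge\int\chi(\Pi-1)\tilde G\,dt\ge\frac n{28r}-\frac{C(2+B)n}{\ell^2}.
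\]
Taking $\ell$ large proves Eq.~(\ref{osc}).

We apply this first to $W$ with $T>T_*$, that is $\theta<1$. For $\Lambda=2q^j$, $j\ge0$, one has $n\asymp q^{-\theta j}$ and $\sum_{k<j}F_kq^k\le Cq^{(1-\theta)j}$. Condition (\ref{hyp}) then holds with one value of $B$ for all $j$. Consequently, on every interval of length $\Delta\le1$,
\begin{equation}
\operatorname{osc}W\asymp\Delta^{T_*/T}.\label{holder}
\end{equation}
So $W$ is nowhere differentiable, and covering its graph over a unit interval takes $\asymp\Delta^{\theta-2}$ squares of side $\Delta$.

For $T<T_*$, instead, $\sum_kF_kq^k$ converges and $W$ is continuously differentiable. At $T=T_*$, $W$ differs by a continuously differentiable function from a nonzero multiple of $\sum_{k\ge0}q^{-k}\cos(2q^ks)$. Hardy proved that this sum has no finite derivative at any point, for every real $q>1$ \cite{hardy}. Splitting it at $q^k\simeq1/\Delta$ shows that its oscillation is $O(\Delta|\ln\Delta|)$. The limiting tunneling current $W'$ thus exists if and only if $T<T_*$, and the box dimension of the graph is
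\begin{equation}
D=\max\Big\{1,\;2-\frac{T_*}T\Big\}.\label{dim}
\end{equation}
The transition occurs because the next doublet up is less populated by a factor $q^\theta$ but is faster by a factor $q$. For a parabolic barrier of frequency $\omega_b$ one has $q=e^{\pi\omega/\omega_b}$ and $k_BT_*=\hbar\omega_b/\pi$. This is twice the crossover temperature of metastable decay \cite{affleck}.

The transition survives in the three-dimensional geometry of Ref.~\cite{macri}. Take $T>0$, a transverse level spacing $h\omega_\perp$ with $\omega_\perp$ fixed, and $\mu=E_F$ measured from the transverse ground state. The integer $N$ in Eq.~(\ref{limit}) now counts doublets. Summing over the transverse states replaces $F_k$ by
\[
F_k^\perp=\sum_{j\ge0}\frac{j+1}{1+q^{\theta(k-1/2)}e^{jb\omega_\perp}}.
\]
The weights at finite $N$ are $O(1+k^2)$ for $k\le0$ and $O(f_{N+k})$ for $k>0$. Dominated convergence then gives Eq.~(\ref{W}) with the weights $F_k^\perp$, for bounded $s$. Since $F_k^\perp=Cq^{-\theta k}+O(q^{-2\theta k})$ as $k\to\infty$, the derivation of Eq.~(\ref{dim}) is unchanged.

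We return to the 1D gas at finite $N$. Its signal is smooth, but Eq.~(\ref{osc}) still describes it over an exponentially wide range of time scales. We take $\Lambda=2\Omega_\alpha$, put $n_\alpha=\sum_{\beta\ge\alpha}f_\beta$, and consider two cases:

(i) $\alpha\le N$ and $\bar\epsilon_\alpha\ge E_-$, at any $T$;

(ii) $\alpha>N$ and $\bar\epsilon_\alpha\le E_+$, with $b<\tau(E)$ on $[E_F,E_+]$.

In case (i) $n_\alpha\ge c$, so the central doublets satisfy (\ref{hyp}) by Eq.~(\ref{ratio}). In case (ii), for $N\le\beta\le\alpha$,
\[
f_\beta\Omega_\beta\asymp e^{-[b(\bar\epsilon_\beta-E_F)+I(\bar\epsilon_\beta)]/h}
\le Cf_\alpha\Omega_\alpha e^{-c(\alpha-\beta)},
\]
and the central doublets below $N$ add at most $C\Omega_N$ to the sum. So (\ref{hyp}) holds again. The high doublets contribute $o(n_\alpha)$ by Eq.~(\ref{high}). During a time of order $1/\Omega_\alpha$ the low ones change $N_L$ by at most $CN\max_{\rm low}\Omega_\beta/\Omega_\alpha$. This is also $o(n_\alpha)$, by Eq.~(\ref{low}) and, in case (ii), by $f_\alpha\Omega_\alpha\ge c\Omega_N$. Hence, for a constant $\ell$ and every $t_0$,
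\begin{equation}
\operatorname*{osc}_{[t_0,\,t_0+\ell/\Omega_\alpha]}N_L\asymp\sum_{\beta\ge\alpha}f_\beta .\label{oscN}
\end{equation}
Case (ii) is the finite-$N$ form of Eq.~(\ref{holder}). Case (i) shows that dephasing never removes the oscillations. However late the window starts, $N_L$ swings by a fixed fraction of the number of atoms fast enough to tunnel within it.

The typical fluctuations are much smaller. Let $1/\Omega_N\le t\le e^{I(E_-)/h}$, and define $E_t$ by
\begin{equation}
I(E_t)=h\ln t .
\end{equation}
By Eqs.~(\ref{BS}), (\ref{LL}), and (\ref{low}), the number of doublets with $\alpha\le N$ and $\Omega_\alpha t\ge1$ is
\[
\nu(t)=N\big[1-\Phi(E_t)/\Phi(E_F)\big]+O(1).
\]
For $t'\in[t,2t]$ the slower doublets contribute $O(1)$ to $N_L(t')$, by $\sin^2x\le x^2$. So does the thermal smearing, by Eq.~(\ref{Fk}). Therefore $2N_L(t')=\nu-X(t')+O(1)$, where $X$ is the sum of $\cos2\Omega_\alpha t'$ over these $\nu$ doublets.

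We number their frequencies upward as $\Omega^{(0)},\Omega^{(1)},\dots$. Then $\Omega^{(j)}t\ge q_0^j$, and $(\Omega^{(j)}-\Omega^{(i)})t\ge\delta_0q_0^j$ for $i<j$. Denoting by a bar the average over $[t,2t]$ and integrating term by term, we get
\[
\overline X=O(1),\qquad \overline{X^2}=\frac\nu2+O\Big(\sum_j(j+1)q_0^{-j}\Big).
\]
The mean and the standard deviation of the imbalance over this window are thus
\begin{equation}
\overline{Z_F}=-\frac{\Phi(E_t)}{\Phi(E_F)}+O\Big(\frac1N\Big),\quad
\delta Z_F=\frac{\sqrt{\nu/2}+O(1)}{N}.\label{relax}
\end{equation}
Since $E_-$ can be taken arbitrarily close to $U(a)$, this covers the relaxation from $-1$ to any value below zero. At first the mean of $N_L$ grows as $\ln(\Omega_Nt)/(2\ln q)$. The smallness of $\delta Z_F$ agrees with the dephasing described in Ref.~\cite{macri}, while Eq.~(\ref{oscN}) shows that swings of order $\nu$ coexist with typical fluctuations of order $\sqrt\nu$.

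We now ask whether nearly all the transferred atoms can come back together. We call a revival a sequence of times $t_N$, with $\Omega_Nt_N\to\infty$, along which $N_L(t_N)$ stays bounded. A Pisot number is an algebraic integer $q>1$ whose other conjugates have modulus less than one; examples are $2,3,\dots$ and the golden ratio. Its powers approach integers geometrically fast. Conversely, Pisot's theorem \cite{pisot,salem} states that $q>1$ is a Pisot number if $\sum_{j\ge0}\sin^2(s_0q^j)<\infty$ for some $s_0\ne0$.

If $q$ is a Pisot number, then for every integer $l$
\begin{equation}
W(\pi q^l)\le\sum_{j\in\mathbb Z}\sin^2(\pi q^j)<\infty .\label{rev}
\end{equation}
By Eq.~(\ref{main}), the times $t_N=\pi q^l/\Omega_N$, with $l\to\infty$ and $q^l=o(N)$, form a revival.

For the converse we use a compactness argument of the type introduced by Salem \cite{salem}. Suppose that $t_N$ is a revival and that $h\ln t_N\to I(E)$, with $E_1<E\le E_F$. Let $\alpha_N$ be the first central doublet with $\Omega_{\alpha_N}t_N\ge1$. Then $\bar\epsilon_{\alpha_N}\to E$ and $N-\alpha_N\to\infty$. Along a subsequence, $\Omega_{\alpha_N}t_N\to s_0\in[1,q(E)]$. For each fixed $j\ge0$, Eqs.~(\ref{ratio}) and (\ref{Fk}) give $\Omega_{\alpha_N+j}t_N\to s_0q(E)^j$ and $f_{\alpha_N+j}\to1$. By Fatou's lemma
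\[
\sum_{j\ge0}\sin^2[s_0q(E)^j]\le\sup_NN_L(t_N)<\infty,
\]
so $q(E)$ is a Pisot number. Taking $E=E_F$, we conclude that at any $T/T_*$
\begin{equation}
\begin{gathered}
\text{a revival with }\Omega_Nt_N=e^{o(N)}\text{ exists}\\
\Longleftrightarrow\quad e^{\omega\tau}\text{ is a Pisot number.}
\end{gathered}\label{criterion}
\end{equation}

On these time scales commensurability is neither necessary nor sufficient. For $q=3/2$ any finite set of limiting Rabi periods has a common multiple, yet there is no revival. For $q=(1+\sqrt5)/2$ no two periods are commensurate, yet revivals occur. In this case $\sin^2(\pi q^j)=\sin^2(\pi q^{-j})$, so the sum in Eq.~(\ref{rev}) is at most $2(2+\pi^2q^{-5})<6$: on average, fewer than six atoms fail to return.

We note that at $T=0$ the survival probability $\prod_{\alpha\le N}\cos^2\Omega_\alpha t$ tends to $\prod_{j\ge0}\cos^2(q^{-j}s)$. This is the squared Fourier transform of the Bernoulli convolution studied by Erd\H{o}s and Salem \cite{erdos,salem}.

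\section{Tunneling dynamics of many fermions coupled to a self-trapped BEC}

We now place a condensate of $N_B$ bosons in the left well. We adopt the static approximation of Ref.~\cite{smst}, in which the fermions feel the additional potential $V=g_{BF}N_B\rho(x)$, with $\rho=|\Psi|^2$ normalized to one. The initial state is that of Sec.~II, and $N_L$ is again the occupation of the orbitals $\xi_{\alpha,L}$.

We take the condensate small compared with the well but smooth on the scale of the Fermi wavelength. Precisely, outside any fixed neighborhood of $-a$ both the supremum and the integral of $\rho$ tend to zero, and $h\int|\rho'|dx\to0$. With $v_F=\sqrt{2[E_F-U(a)]}$, we keep fixed the dimensionless coupling
\begin{equation}
d=\frac{g_{BF}N_B\,\omega}{2\pi v_F\,h\Omega_N}.\label{d}
\end{equation}
Since $\sup\rho\le\int|\rho'|dx$, we have $\|V\|\le C\Omega_N$. In the following derivation $s$ is bounded.

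We first show that each central doublet remains a two-level system. Let $P$ project on it, and let $\phi$ be a normalized eigenvector of $P(\hat H+V)P$ in the doublet, with eigenvalue $E$. The rest of the spectrum of $\hat H$ is at least $ch$ away. Hence
\[
\tilde\phi=\phi-(\hat H-E)^{-1}(1-P)V\phi
\]
satisfies $\|\tilde\phi-\phi\|\le C\Omega_N/h$ and $\|(\hat H+V-E)\tilde\phi\|\le C\Omega_N^2/h$. By Duhamel's formula, the exact and the projected evolutions differ by at most $C(1+s)\Omega_N/h^2$. This remains exponentially small after summing over the $O(N)$ central doublets. The projected transfer probability is
\begin{equation}
\frac{J^2}{J^2+\Gamma^2}\sin^2\Big(\frac th\sqrt{J^2+\Gamma^2}\Big),\label{rabi}
\end{equation}
where $J=h\Omega_\alpha-V_{LR}$, $\Gamma=(V_{LL}-V_{RR})/2$, and $V_{ij}=\int\xi_{\alpha,i}V\xi_{\alpha,j}dx$.

By Eq.~(\ref{low}), $|V_{LR}|\le2\|V\|\sqrt{\eta_\alpha}\le\Omega_Ne^{-c/h}$. Splitting the integral at $x=0$ also gives $\int\rho\,\xi_{\alpha,R}^2dx\to0$. In $V_{LL}$ we insert Eq.~(\ref{wave}) near $-a$. After one integration by parts, the oscillating term contributes $O(h+h\int|\rho'|dx)$. For fixed $k=\alpha-N$ we find
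\[
\int\rho\,\xi_{\alpha,L}^2dx\to\frac{\omega}{\pi v_F},\quad
\frac{\Gamma}{h\Omega_N}\to d,\quad \frac J{h\Omega_N}\to q^k .
\]
The probability (\ref{rabi}) is at most $\min\{1,(Jt/h)^2\}$. Together with Eqs.~(\ref{ratio}) and (\ref{Fk}), this allows us to take the limit under the sum over $k$.

The high doublets are negligible by Eq.~(\ref{high}). For an orbital $\psi$ which starts in a low doublet $\alpha$, let $P_L$ and $P_R$ project on all left and right orbitals with $\bar\epsilon_\beta\le E_-$. The norm of $(\hat H+V-\bar\epsilon_\alpha)\psi$ is conserved and is $O(\Omega_N)$. Since $\bar\epsilon_\alpha<E_1<E_-$, it follows that $\|(1-P_L-P_R)\psi\|\le C\Omega_N$ at all times. The Schr\"odinger equation then gives
\begin{align*}
h\frac{d}{dt}\|P_L\psi\|&\le\|P_L(\hat H+V)P_R\|+C\Omega_N^2\\
&\le h\max_\beta\Omega_\beta+2\|V\|\Big(\sum_\beta\eta_\beta\Big)^{1/2}+C\Omega_N^2,
\end{align*}
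where $\beta$ runs over $\bar\epsilon_\beta\le E_-$. By Eq.~(\ref{low}) the right side is at most $\Omega_Ne^{-c/h}$, so the low doublets are negligible too.

Therefore $N_L(s/\Omega_N)$ converges, uniformly for bounded $s$, to
\begin{equation}
W_d(s)=\sum_{k\in\mathbb Z}\frac{F_k\,q^{2k}}{q^{2k}+d^2}\,\sin^2\!\Big(s\sqrt{q^{2k}+d^2}\Big).\label{Wd}
\end{equation}
The dependence of the Rabi frequencies on the coupling was obtained numerically in Ref.~\cite{smst}. In the present limit they are $2\Omega_N\sqrt{q^{2k}+d^2}$, whatever the shape of the condensate.

For $d\ne0$ the series (\ref{Wd}) converges uniformly for all $s$, so the logarithmic growth stops. Its time average is $M=\frac12\sum_kF_kq^{2k}/(q^{2k}+d^2)$. Splitting this sum at $q^k\simeq|d|$ and summing the geometric tails, we obtain $M=\ln(1/|d|)/(2\ln q)+O(1)$ as $d\to0$. For large $|d|$ the same splitting gives
\begin{equation}
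M\asymp\begin{cases}
d^{-2},&T<T_*/2,\\
d^{-2}\ln|d|,&T=T_*/2,\\
|d|^{-T_*/T},&T>T_*/2 .
\end{cases}
\end{equation}
Above $T_*/2$ the fast, thermally excited doublets dominate, and the condensate blocks the tunneling less efficiently than in a single two-level system.

The condensate does not remove the fractal. For $k\ge0$ we have $\sqrt{q^{2k}+d^2}=q^k+O(q^{-k})$, so the $k$th term of $W_d-W$ has derivative $O(F_k(1+s))$. For $k<0$ its derivative is $O(q^k)$. Both bounds are summable, and $W_d-W$ is continuously differentiable. The threshold $T_*$ and the dimension (\ref{dim}) are thus the same for every $d$.

\section{Conclusions}

We have shown that the aperiodic tunneling of a spin-polarized Fermi gas follows a universal Weierstrass law when the number of atoms is large. Temperature changes its character sharply at $T_*=\hbar/(k_B\tau)$, above which the signal is a fractal of dimension $2-T_*/T$. The mean imbalance relaxes logarithmically, large oscillations persist forever, and revivals are selected by the Pisot property of $e^{\omega\tau}$. A self-trapped BEC acts through the single parameter $d$, which can be tuned by a Feshbach resonance and sets the number of atoms that tunnel. By the Bose-Fermi mapping \cite{girardeau}, the 1D results for the density hold for hard-core bosons as well.

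These results are asymptotic and concern deep tunneling, where $\Omega_N$ is exponentially small in $N$. We do not claim quantitative accuracy for the thin barrier and the few atoms of the figures of Ref.~\cite{smst}. Collisions among the fermions and their back-action on the condensate have been neglected, and their effect on the fractal transition remains open.

\end{document}
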